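\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Hb}{\mathcal{H}^{\mathrm{b}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Dc}{\mathfrak{D}}
\newcommand{\zd}{z^\dagger}
\newcommand{\tv}{\boldsymbol{\theta}}
\newcommand{\ev}{\boldsymbol{\eta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}

\title{Convergence of the operator expansion\\ in integrable quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
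Bostelmann and Cadamuro expanded the observables of scalar integrable quantum field theories in normal-ordered Zamolodchikov--Faddeev operators. Their identity holds between vectors of finite particle number, where the series terminates. We determine where it converges beyond these vectors, for an arbitrary matrix-valued factorizing S-matrix. The expansions of all bounded operators converge in a state $\psi$ if and only if $2^k\ip{\psi}{\binom Nk\psi}\to0$, where $N$ is the particle number. We find the exact order of the remainder on exponentially damped states, and show that the series is Abel summable on the whole Hilbert space. Locality does not improve the threshold: for every non-constant scalar scattering function without bound state poles, and particle mass $\mu$, the expansion of each nontrivial bounded local observable converges on $e^{-\beta H}\Hil$ precisely when $\beta\mu\ge\frac12\log3$.
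\end{abstract}

\section{Introduction}

In an integrable quantum field theory on two-dimensional Minkowski space, the particle states are explicit while the local observables are not. The operator-algebraic construction \cite{SW,Lec08} describes these observables indirectly, by their commutation with wedge-local fields. The form factor programme \cite{Smi} describes them by infinite families of matrix elements. A link between the two is the expansion
\begin{equation}\label{eq:intro}
 A=\sum_{m,n=0}^\infty\int\frac{d\tv\,d\ev}{m!\,n!}\,f^{[A]}_{m,n}(\tv,\ev)\,
 \zd(\theta_1)\cdots\zd(\theta_m)z(\eta_1)\cdots z(\eta_n)
\end{equation}
in the Zamolodchikov--Faddeev operators of the model.

For the free field, \eqref{eq:intro} goes back to Araki \cite{Ara}. For models with one scalar particle it was proposed in \cite{Las,SW} and proved by Bostelmann and Cadamuro \cite[Thm.~3.8]{BC13}, for quadratic forms $A$ with suitable energy bounds. These authors went on to characterize locality in terms of the coefficients \cite{BC15}. An extension to several particle species is anticipated in \cite[Sec.~5]{BC13} and used at low orders in \cite{BCM}.

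The theorem of \cite{BC13} is an identity between vectors of finite particle number, and only finitely many terms contribute to each matrix element. Summability conditions under which the series defines a closable operator were given later in \cite[Sec.~3.1]{BC19}, but these restrict $A$ and fail for some bounded operators. As far as we know, it has remained open in which states the series of a general bounded operator, or of a local one, converges. We answer this question here.

We allow any matrix-valued S-matrix and sum \eqref{eq:intro} by total degree, writing $A^{(k)}$ for the sum of the terms with $m+n=k$. Our main result, Theorem~\ref{thm:domain}, states that
\begin{equation}\label{eq:introdomain}
 \ip{\psi}{A\psi}=\sum_{k=0}^\infty\ip{\psi}{A^{(k)}\psi}\ \text{ for all bounded }A
 \quad\Longleftrightarrow\quad
 2^k\Big\langle\psi,\binom Nk\psi\Big\rangle\to0 .
\end{equation}
The series converges absolutely for all bounded $A$ exactly when $\psi\in\dom 3^{N/2}$. Neither condition depends on the interaction, and the sufficiency extends to energy-bounded forms.

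Next, let $H$ be the Hamiltonian and $\mu$ the smallest mass. We determine, up to constant factors, the worst-case remainder of the series between $e^{-\beta_1H}$ and $e^{-\beta_2H}$ (Theorem~\ref{thm:rate}). In every model, the expansions of all bounded operators converge there if and only if
\[
 (e^{2\beta_1\mu}-1)(e^{2\beta_2\mu}-1)\ge4 .
\]
On arbitrary vectors, a bounded operator is still the strong limit of the Abel means of its expansion (Theorem~\ref{thm:abel}).

One might expect local observables to behave better than the worst case. In interacting scalar models the opposite is true. If the scattering function is not constant, then \emph{every} bounded local observable $A\notin\C1$ satisfies
\begin{equation}\label{eq:introlocal}
 \limsup_{k\to\infty}\big\|e^{-\beta H}A^{(k)}e^{-\beta H}\big\|^{1/k}
 =\Big(\frac{2}{e^{2\beta\mu}-1}\Big)^{1/2}\qquad(\beta>0),
\end{equation}
and its series converges on $e^{-\beta H}\Hil$ if and only if $\beta\mu\ge\frac12\log3$ (Theorem~\ref{thm:local}). The divergence is caused by particles far to the left of $A$. They do not affect $A$, but the terms $A^{(k)}$ register them through their scattering phases.

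Several of our tools have classical counterparts. We replace the sums over contractions in \cite{BC13} by the exponential of one linear map, in analogy with the relation between the kernel and the Wick symbol of a bosonic operator \cite{Ber}. For functions of $N$, the expansion is Newton's series \cite{KH}, and its expectation value is an inclusion--exclusion formula, whose remainder can be handled by Bonferroni's inequalities \cite[Ch.~IV]{Fel}. Convergence of normal-ordered series has been studied for a single Bose mode \cite{CG} and on the test function spaces of white noise analysis \cite{Oba}. Our Abel means reduce, for free bosons, to the attenuation channel of quantum optics. Kozlowski's convergence theorem for the sinh-Gordon model \cite{Koz} concerns a different series, that for the two-point function.

Section~\ref{sec:prelim} fixes the setting. In Sec.~\ref{sec:expansion} we derive the expansion and find the size of its coefficients. Convergence is treated in Sec.~\ref{sec:conv} and local observables in Sec.~\ref{sec:local}. Section~\ref{sec:outlook} lists some remaining questions.

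\section{Preliminaries}\label{sec:prelim}

\subsection{S-matrices and Hilbert space}

Let $\K\neq0$ be a finite-dimensional Hilbert space, and $M>0$ a mass operator on $\K$ with smallest eigenvalue $\mu$. An \emph{S-matrix} is a continuous function $S:\R\to\mathfrak B(\K\otimes\K)$ with
\begin{gather*}
 S(\theta)^*=S(\theta)^{-1}=S(-\theta),\qquad S(\theta)(M\otimes1)=(1\otimes M)S(\theta),\\
 S_{12}(\theta)S_{23}(\theta+\theta')S_{12}(\theta')=S_{23}(\theta')S_{12}(\theta+\theta')S_{23}(\theta).
\end{gather*}
No analytic continuation is needed before Sec.~\ref{sec:local}. The setting of \cite{BC13} is $\K=\C$.

Put $\Hil_1=L^2(\R,d\theta;\K)$. The operators
\[
 (D_k\psi)(\tv)=S_{k,k+1}(\theta_{k+1}-\theta_k)\,\psi(\theta_1,\dots,\theta_{k+1},\theta_k,\dots,\theta_n)
\]
generate a unitary representation of the permutation group on $\Hil_1^{\otimes n}$; see \cite{LM} and \cite[Sec.~2]{LS}. Let $\Hil_n$ be the space of invariant vectors, $\Hil_0=\C\Omega$, and $\Hil=\bigoplus_n\Hil_n$. We write $P_n$ for the projection onto $\Hil_n$, both in $\Hil_1^{\otimes n}$ and in $\Hil$, and $\psi_n=P_n\psi$. The Hamiltonian $H$ is the second quantization of $M\cosh\theta$, so $H\ge\mu N$. We have
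\begin{equation}\label{eq:sub}
 \Hil_{m+n}\subset\Hil_m\otimes\Hil_n,\qquad H=H\otimes1+1\otimes H\ \text{ on }\Hil_{m+n}.
\end{equation}
Families of spaces with this inclusion property are known as subproduct systems \cite{SS}. Apart from the lower bounds in Proposition~\ref{prop:constants} and Theorem~\ref{thm:rate}, the results of Secs.~\ref{sec:expansion} and~\ref{sec:conv} use only \eqref{eq:sub} and $H\geq\mu N$.

The \emph{binomial moments} of $\psi\in\Hil$ are
\[
 b_k(\psi)=\sum_n\binom nk\|\psi_n\|^2\in[0,\infty].
\]
They are all finite exactly when $\psi\in C^\infty(N)=\bigcap_k\dom N^k$.

\subsection{Quadratic forms}

Let $\Hil^{(e)}$ be the spectral subspace on which $H\le e$, and $\Hb=\bigcup_e\Hil^{(e)}$. We denote by $\Q$ the space of sesquilinear forms on $\Hb$ that are bounded on each $\Hil^{(e)}$. To measure high-energy behaviour, fix a pair $E=(E_1,E_2)$ of operators $E_i=w_i(H)$, with nondecreasing functions $w_i:[0,\infty)\to[1,\infty)$, and put
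\[
 \|A\|_E=\|E_1^{-1}AE_2^{-1}\|\in[0,\infty]\qquad(A\in\Q).
\]
For $E_1=E_2=1$ this is the operator norm. The class $\Q^\omega$ of \cite{BC13}, defined for an increasing subadditive function $\omega$, consists of those $A$ whose blocks $P_mAP_n$ have finite norm both for $E=(1,e^{\omega(H/\mu)})$ and for $E=(e^{\omega(H/\mu)},1)$. We extend forms beyond $\Hb$ by continuity whenever an estimate allows it.

\subsection{Normal-ordered monomials}

The creation operators are given by $\zd(f)\psi=\sqrt{n+1}\,P_{n+1}(f\otimes\psi)$ for $f\in\Hil_1$ and $\psi\in\Hil_n$. Using \eqref{eq:sub}, we also define maps $Z_j:\Hb\to\Hil\otimes\Hil_j$ that split off the last $j$ particles:
\[
 Z_j\psi=\binom nj^{1/2}\psi\in\Hil_{n-j}\otimes\Hil_j\qquad(\psi\in\Hil_n\cap\Hb),
\]
with $Z_j\psi=0$ if $n<j$. Since $Z_j\Hil^{(e)}\subset\Hil^{(e)}\otimes\Hil_j$, the formula
\[
 \ip{\chi}{\Lambda_j(X)\psi}=\ip{Z_j\chi}{(X\otimes1)Z_j\psi}
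\]
defines linear maps $\Lambda_j:\Q\to\Q$. We write $\Lambda=\Lambda_1$. On a given $\Hil^{(e)}$, the form $\Lambda_j(X)$ vanishes for $j>e/\mu$.

\begin{lemma}\label{lem:lambda}
We have $\Lambda_j=\Lambda^j/j!$ and $\Lambda_j(P_mXP_n)=P_{m+j}\Lambda_j(X)P_{n+j}$. If $\|X\|_E<\infty$, then
\begin{equation}\label{eq:block}
 \|\Lambda_j(P_mXP_n)\|_E\le\binom{m+j}j^{1/2}\binom{n+j}j^{1/2}\|P_mXP_n\|_E .
\end{equation}
Moreover, for $r\in\C$, $y\ge0$, $\kappa_1,\kappa_2>0$ with $\kappa_1\kappa_2=1$, and $\chi,\psi\in\Hb$,
\begin{equation}\label{eq:key}
 \sum_{j}y^j\,\big|\ip{\chi}{\Lambda_j(r^NXr^N)\psi}\big|
 \le\|X\|_E\,\big\|(|r|^2+\kappa_1y)^{N/2}E_1\chi\big\|\,\big\|(|r|^2+\kappa_2y)^{N/2}E_2\psi\big\| .
\end{equation}
\end{lemma}

\begin{proof}
The identity $\binom nk\binom{n-k}l=\binom{k+l}k\binom n{k+l}$ gives $(Z_l\otimes1)Z_k=\binom{k+l}k^{1/2}Z_{k+l}$. Hence $\Lambda_k\Lambda_l=\binom{k+l}k\Lambda_{k+l}$. The statement on particle numbers is immediate.

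By \eqref{eq:sub} and the monotonicity of $w_i$, we have $\|(E_i\otimes1)\psi\|\le\|E_i\psi\|$ for $\psi\in\Hb\cap\Hil_n$, viewed in $\Hil_{n-j}\otimes\Hil_j$. This gives \eqref{eq:block}. The vectors $Z_j\psi_n$ for different $n$ are orthogonal, so
\[
 \|(E_i|r|^N\otimes1)Z_j\psi\|^2\le\sum_{n\ge j}\binom nj|r|^{2(n-j)}\|E_i\psi_n\|^2 .
\]
Write $y^j=(\kappa_1y)^{j/2}(\kappa_2y)^{j/2}$. The Cauchy--Schwarz inequality in $j$ and the binomial theorem now give \eqref{eq:key}.
\end{proof}

In particular, the maps $e^{y\Lambda}=\sum_jy^j\Lambda_j$, $y\in\C$, form a group acting on $\Q$. For $F\in\Q$ with $F=P_mFP_n$, the form $e^\Lambda F$ is the normal-ordered monomial with coefficient $F$. Indeed, if
$F=|P_m(f_1\otimes\dots\otimes f_m)\rangle\langle P_n(g_1\otimes\dots\otimes g_n)|$, the definitions give
\[
 e^\Lambda F=\frac1{\sqrt{m!\,n!}}\,\zd(f_1)\cdots\zd(f_m)\,\zd(g_n)^*\cdots\zd(g_1)^* .
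\]
In general, $e^\Lambda F$ is the $(m,n)$ term of \eqref{eq:intro}, as defined in \cite[Sec.~2.3]{BC13}, when $F$ has the integral kernel $(m!\,n!)^{-1/2}f_{m,n}(\tv,\eta_n,\dots,\eta_1)$. By \eqref{eq:block} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:monomial}
 |\ip{\chi}{(e^\Lambda F)\psi}|\le\|F\|_E\;b_m(E_1\chi)^{1/2}\,b_n(E_2\psi)^{1/2}.
\end{equation}

\section{The operator expansion}\label{sec:expansion}

\subsection{Existence and uniqueness}

With this notation, the algebraic part of the expansion theorem is short, and it needs no assumption on the growth of $A$.

\begin{theorem}\label{thm:expansion}
For every $A\in\Q$ there are unique forms $F^{[A]}_{mn}=P_mF^{[A]}_{mn}P_n\in\Q$ such that
\begin{equation}\label{eq:expansion}
 A=\sum_{m,n=0}^\infty e^\Lambda F^{[A]}_{mn}\qquad\text{on }\Hb\times\Hb .
\end{equation}
They satisfy
\begin{align}
 F^{[A]}_{mn}&=\sum_{j=0}^{\min(m,n)}(-1)^j\Lambda_j(P_{m-j}AP_{n-j}),\label{eq:coeff}\\
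 \|F^{[A]}_{mn}\|_E&\le\sum_{j=0}^{\min(m,n)}\binom mj^{1/2}\binom nj^{1/2}\|P_{m-j}AP_{n-j}\|_E .\label{eq:coeffbound}
\end{align}
Every family of forms $F_{mn}=P_mF_{mn}P_n\in\Q$ arises in this way.
\end{theorem}

\begin{proof}
Such families correspond bijectively to forms $F=\sum_{m,n}F_{mn}\in\Q$. Equation \eqref{eq:expansion} says $A=e^\Lambda F$, which is equivalent to $F=e^{-\Lambda}A$. Taking blocks gives \eqref{eq:coeff}, and \eqref{eq:block} gives \eqref{eq:coeffbound}.
\end{proof}

For $\K=\C$ and $A\in\Q^\omega$ this is \cite[Thm.~3.8]{BC13}; by uniqueness, the coefficients are the ones found there. We now set
\[
 A^{(k)}=\sum_{m+n=k}e^\Lambda F^{[A]}_{mn},\qquad
 R_K(A)=A-\sum_{k<K}A^{(k)},\qquad
 \Phi_r(A)=\sum_{k}r^kA^{(k)}\quad(r\in\C).
\]
The matrix elements of $\Phi_r(A)$ on $\Hb$ are polynomials in $r$. Since $\Phi_r(A)=e^\Lambda(r^N(e^{-\Lambda}A)r^N)$ and $r^N\Lambda_j(A)r^N=r^{2j}\Lambda_j(r^NAr^N)$, we obtain the formula on which all later arguments rest:
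\begin{equation}\label{eq:phi}
 \Phi_r(A)=e^{(1-r^2)\Lambda}(r^NAr^N)=\sum_j(1-r^2)^j\Lambda_j(r^NAr^N).
\end{equation}
For example, $\Lambda_j(u^N)=\binom Nju^{N-j}$ yields $\Phi_r((-1)^N)=(1-2r^2)^N$. Thus
\begin{equation}\label{eq:parity}
 A=(-1)^N:\qquad F^{[A]}_{kk}=(-2)^kP_k,\qquad A^{(2k)}=(-2)^k\binom Nk,\qquad A^{(2k+1)}=0 .
\end{equation}

\subsection{Size of the coefficients}

Product vectors $f^{\otimes n}$ would be the natural test vectors for \eqref{eq:coeffbound}, but in general they do not lie in $\Hil_n$. The next lemma provides a substitute in every model, at the price of one extra particle.

\begin{lemma}\label{lem:test}
Let $a\ge b\ge0$ be integers and $\delta>0$. There are unit vectors $\chi\in\Hil_a$, $\psi\in\Hil_{b+1}$ and contractions $B_j:\Hil_{b+1-j}\to\Hil_{a-j}$, $0\le j\le b$, such that
\[
 \ip{\chi}{\Lambda_j(B_j)\psi}=\binom aj^{1/2}\binom bj^{1/2}.
\]
Both vectors lie in the spectral subspace where $H\le\mu N\cosh\delta$.
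\end{lemma}

\begin{proof}
Let $\K_0=\ker(M-\mu)$; the space $\K_0\otimes\K_0$ is invariant under $S$. Take disjoint open intervals $I,I'\subset(-\delta,\delta)$, and let $Q,Q'$ be the projections onto $L^2(I;\K_0)$ and $L^2(I';\K_0)$. For $\xi\in\Hil_n$, the pointwise norm $|\xi(\tv)|$ is a symmetric function. Therefore
\begin{equation}\label{eq:tag}
 n\,\|(Q'\otimes Q^{\otimes(n-1)})\xi\|^2\le\|\xi\|^2 .
\end{equation}
Equality holds if $\xi$ has values in $\K_0^{\otimes n}$ and is supported where one variable lies in $I'$ and the others in $I$.

Choose a unit vector $\chi\in\Hil_a$ with $Q^{\otimes a}\chi=\chi$, by symmetrizing a function supported in $I^a\cap\{\theta_1<\dots<\theta_a\}$. Choose an isometry $V:\Hil_1^{\otimes(a-b)}\to\Hil_1$ with $Q'V=V$, and put
\[
 \tilde\psi=(V\otimes1)\chi\in\Hil_1\otimes\Hil_b,\qquad\psi=\sqrt{b+1}\,P_{b+1}\tilde\psi .
\]
Only the permutations fixing the first position contribute to $(Q'\otimes Q^{\otimes b})\psi$, and they fix $\tilde\psi$. Hence $(Q'\otimes Q^{\otimes b})\psi=(b+1)^{-1/2}\tilde\psi$, and $\|\psi\|=1$ by the equality case of \eqref{eq:tag}.

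Again by \eqref{eq:tag}, the operator
$B_j=\sqrt{b+1-j}\;P_{a-j}(V^*\otimes Q^{\otimes(b-j)})$
is a contraction on $\Hil_{b+1-j}$. It satisfies
\[
 \ip{\chi}{(B_j\otimes1)\psi}=\sqrt{b+1-j}\,\ip{\tilde\psi}{\psi}=\Big(\frac{b+1-j}{b+1}\Big)^{1/2}.
\]
Multiplication by $\binom aj^{1/2}\binom{b+1}j^{1/2}$ gives the claim.
\end{proof}

The $B_j$ have orthogonal domains and orthogonal ranges, so any sum of them with signs is a contraction on $\Hil$. Let
\[
 c_{mn}=\sum_j\binom mj^{1/2}\binom nj^{1/2},\qquad c^S_{mn}=\sup_{\|A\|\le1}\|F^{[A]}_{mn}\| .
\]
Taking adjoints shows that $c^S_{mn}$ is symmetric in $m,n$. In the scalar case, the bound $c^S_{mn}\le c_{mn}$ is implicit in the proof of \cite[Prop.~3.3]{BC13}. It turns out to be optimal.

\begin{proposition}\label{prop:constants}
For every S-matrix and $m\ge n\ge1$, one has $c_{m,n-1}\le c^S_{mn}\le c_{mn}$. Moreover $c^S_{mn}=c_{mn}$ if $m=n$, and for all $m,n$ in the free scalar model.
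\end{proposition}

\begin{proof}
The upper bound is \eqref{eq:coeffbound}. For the lower bound, use Lemma~\ref{lem:test} with $a=m$, $b=n-1$, and insert $A=\sum_j(-1)^jB_j$ into \eqref{eq:coeff}. For $m=n$, use \eqref{eq:parity}. In the free model, take a unit vector $f\in\Hil_1$ and $A=\sum_j(-1)^j|f^{\otimes(m-j)}\rangle\langle f^{\otimes(n-j)}|$, and evaluate $F_{mn}^{[A]}$ between $f^{\otimes m}$ and $f^{\otimes n}$.
\end{proof}

\section{Convergence of the expansion}\label{sec:conv}

If $\|A\|_E<\infty$, then by \eqref{eq:monomial} and \eqref{eq:coeffbound} the matrix elements $\ip{\chi}{A^{(k)}\psi}$ and $\ip{\chi}{R_K(A)\psi}$ are defined whenever $E_1\chi,E_2\psi\in C^\infty(N)$. They are the limits of the matrix elements with energy cutoff. It therefore suffices to prove the following estimates for $\chi,\psi\in\Hb$. Throughout, $K\ge1$.

\subsection{The remainder}

For $\alpha_1,\alpha_2>1$ define
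\begin{equation}\label{eq:x}
 x=x(\alpha_1,\alpha_2)=\frac{\alpha_1\alpha_2-1}{\alpha_1+\alpha_2+2},\qquad
 \kappa_1=\frac1{\kappa_2}=\frac{\alpha_1+1}{\alpha_2+1}.
\end{equation}
These numbers solve the equations
\begin{equation}\label{eq:alpha}
 \alpha_i=x+\kappa_i(1+x)\qquad(i=1,2).
\end{equation}
In particular $0<x<\min(\alpha_1,\alpha_2)$. Note also that $x(\alpha,\alpha)=(\alpha-1)/2$, and that $x\ge1$ if and only if $(\alpha_1-1)(\alpha_2-1)\ge4$.

\begin{proposition}\label{prop:remainder}
If $\|A\|_E<\infty$, then
\[
 |\ip{\chi}{R_K(A)\psi}|\le C\,K^{-1/2}x^{-K/2}\,\|A\|_E\,\|\alpha_1^{N/2}E_1\chi\|\,\|\alpha_2^{N/2}E_2\psi\| .
\]
The constant $C$ depends only on $(\alpha_1,\alpha_2)$, and is bounded on compact subsets of $(1,\infty)^2$.
\end{proposition}

\begin{proof}
Normalize the three norms on the right to $1$. If both $\chi$ and $\psi$ have particle number less than $K/2$, no term of degree $k\ge K$ contributes, and the left side vanishes. After splitting the vectors at $N=K/2$, we may thus assume that one of them has only components with $N\ge K/2$.

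Put $g_j(r)=\ip{\chi}{\Lambda_j(r^NAr^N)\psi}$. By \eqref{eq:phi},
\[
 \ip{\chi}{\Phi_r(A)\psi}=g_0(r)+(1-r)q(r),\qquad q(r)=(1+r)\sum_{j\ge1}(1-r^2)^{j-1}g_j(r).
\]
The remainder is the sum of the coefficients of degree at least $K$ of this polynomial. For $(1-r)q(r)$ that sum telescopes. Denoting the coefficients of $q$ by $q_k$, we get
\begin{equation}\label{eq:split}
 \ip{\chi}{R_K(A)\psi}=\sum_{a+b\ge K}\ip{\chi_a}{A\psi_b}-q_{K-1}.
\end{equation}
The first term is at most $\sum_{k\ge K}(k+1)\min(\alpha_1,\alpha_2)^{-k/2}$ in modulus. This is $O(K^{-1/2}x^{-K/2})$, because $x<\min(\alpha_1,\alpha_2)$.

For the second term let $r=\sqrt x\,e^{i\vartheta}$, so that $|1-r^2|^2=(1+x)^2-4x\cos^2\vartheta$. The number
\[
 y=1+x-\frac{x}{1+x}\cos^2\vartheta
\]
satisfies $y\ge\max(1,|1-r^2|)$. By \eqref{eq:alpha}, it also satisfies $x+\kappa_iy\le\alpha_ie^{-c\cos^2\vartheta}$ with a constant $c>0$. Now \eqref{eq:key} and our assumption on particle numbers give
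\[
 |q(r)|\le(1+\sqrt x)\sum_jy^j|g_j(r)|\le(1+\sqrt x)\,e^{-cK\cos^2\vartheta/4}.
\]
Cauchy's formula then yields
\[
 |q_{K-1}|\le(1+\sqrt x)\,x^{-(K-1)/2}\int_0^{2\pi}e^{-cK\cos^2\vartheta/4}\,\frac{d\vartheta}{2\pi}\le C K^{-1/2}x^{-K/2}.
\]
All constants can be chosen locally uniformly in $(\alpha_1,\alpha_2)$.
\end{proof}

\subsection{The domain of convergence}

For equal weights the critical value is $\alpha=3$. Varying the weights slightly around it shows that the $K$-th remainder is essentially determined by particle numbers within $\sqrt K$ of $3K/4$. Define
\[
 \tau_K(\psi)=K^{-1/2}\sum_n3^n\,e^{-|n-3K/4|/\sqrt K}\,\|\psi_n\|^2 .
\]

\begin{lemma}\label{lem:window}
There is a universal constant $C$ such that, whenever $\|A\|_E<\infty$,
\begin{equation}\label{eq:window}
 |\ip{\chi}{R_K(A)\psi}|\le C\|A\|_E\,\tau_K(E_1\chi)^{1/2}\,\tau_K(E_2\psi)^{1/2}.
\end{equation}
Moreover, for all $\psi\in\Hil$,
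\begin{align}
 \tau_K(\psi)&\le C K^{-1/2}\sum_ke^{-|k-K/2|/\sqrt K}\,2^kb_k(\psi),\label{eq:toeplitz}\\
 \sum_K\tau_K(\psi)&\le C\sum_n3^n\|\psi_n\|^2.\label{eq:sumtau}
\end{align}
\end{lemma}

\begin{proof}
Let $\epsilon=K^{-1/2}$. The function $\log x(3e^{s_1},3e^{s_2})$ is smooth on $[-1,1]^2$. At the origin it vanishes and has gradient $(\frac34,\frac34)$. Hence
\[
 x(3e^{s_1},3e^{s_2})^{-K/2}\le Ce^{-3K(s_1+s_2)/8}\qquad\text{for }|s_1|,|s_2|\le\epsilon .
\]
Write $\chi=\chi_++\chi_-$, where $\chi_+$ contains the components with $N\le3K/4$, and split $\psi$ in the same way. To each of the four resulting matrix elements apply Proposition~\ref{prop:remainder} with $\alpha_i=3e^{s_i}$, taking $s_1=\pm\epsilon$ for $\chi_\pm$ and $s_2=\pm\epsilon$ for $\psi_\pm$. Since
\[
 e^{\mp3K\epsilon/8}\,\|(3e^{\pm\epsilon})^{N/2}E_1\chi_\pm\|=\|3^{N/2}e^{-\epsilon|N-3K/4|/2}E_1\chi_\pm\| ,
\]
and likewise for $\psi$, we obtain \eqref{eq:window}.

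Next fix $n$ and put $d=|n-3K/4|$. Let $Y$ be a binomial random variable with parameters $(n,\frac23)$. From $\sqrt n\le(n+K)/(2\sqrt K)\le\sqrt K+d/2$ we get
\[
 \mathbb E|Y-K/2|\le\tfrac12\sqrt n+\tfrac23d\le\tfrac12\sqrt K+d .
\]
By Jensen's inequality,
\[
 \sum_ke^{-\epsilon|k-K/2|}\,2^k\binom nk=3^n\,\mathbb E\,e^{-\epsilon|Y-K/2|}\ge e^{-1/2}\,3^ne^{-\epsilon d}.
\]
Multiplying by $\|\psi_n\|^2$ and summing over $n$ proves \eqref{eq:toeplitz}.

For \eqref{eq:sumtau} we must bound $\sum_KK^{-1/2}e^{-|n-3K/4|/\sqrt K}$ uniformly in $n$. If $K\le n$ or $K\ge2n$, then $|n-3K/4|\ge K/4$, so these terms contribute at most $\sum_Ke^{-\sqrt K/4}$. The remaining terms, if any, contribute at most $n^{-1/2}\sum_Ke^{-|n-3K/4|/\sqrt{2n}}\le C$.
\end{proof}

Since each $b_k^{1/2}$ is a seminorm on $C^\infty(N)$, the set
\[
 \Dc=\{\psi\in C^\infty(N):\ 2^kb_k(\psi)\to0\}
\]
is a linear space. It contains $\dom3^{N/2}$, because $\sum_k2^kb_k(\psi)=\sum_n3^n\|\psi_n\|^2$. We can now prove our main result.

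\begin{theorem}\label{thm:domain}
Let $S$ be any S-matrix.
\begin{enumerate}[(i)]
\item If $\|A\|_E<\infty$ and $E_1\chi,E_2\psi\in\Dc$, then
\[
 \ip{\chi}{A\psi}=\sum_{k=0}^\infty\ip{\chi}{A^{(k)}\psi}.
\]
The series converges absolutely if $E_1\chi,E_2\psi\in\dom3^{N/2}$.
\item For $\psi\in C^\infty(N)$, the following are equivalent:
\begin{enumerate}[(a)]
 \item $\sum_k\ip{\psi}{A^{(k)}\psi}$ converges for every bounded operator $A$;
 \item it converges for $A=(-1)^N$;
 \item $\psi\in\Dc$.
\end{enumerate}
The same holds for absolute convergence, with $\dom3^{N/2}$ in place of $\Dc$.
\end{enumerate}
\end{theorem}

\begin{proof}
The weights $K^{-1/2}e^{-|k-K/2|/\sqrt K}$ in \eqref{eq:toeplitz} have bounded sums over $k$, and tend to zero for each fixed $k$. Hence $\tau_K\to0$ on $\Dc$, and \eqref{eq:window} gives convergence. Absolute convergence follows from $A^{(k)}=R_k(A)-R_{k+1}(A)$, together with \eqref{eq:window}, \eqref{eq:sumtau} and the Cauchy--Schwarz inequality. This proves (i), and with it (c)$\Rightarrow$(a) in both versions.

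The implication (a)$\Rightarrow$(b) is trivial. By \eqref{eq:parity}, the series in (b) is $\sum_k(-2)^kb_k(\psi)$. If it converges, its terms tend to zero, so $\psi\in\Dc$. If it converges absolutely, then $\psi\in\dom3^{N/2}$.
\end{proof}

Each term of the series for $(-1)^N$ is a single monomial, so no other ordering of the monomials can enlarge $\Dc$. If the particle number in $\psi$ is geometrically distributed with mean $\bar n$, then $b_k(\psi)=\bar n^k$, and the criterion reads $\bar n<\frac12$. A vector with $\|\psi_n\|^2=3^{-n}/(n+1)$ has $2^kb_k(\psi)\le\frac{3}{2(k+1)}$, so it lies in $\Dc$ but not in $\dom3^{N/2}$.

\subsection{The rate of convergence}

Proposition~\ref{prop:remainder} is sharp in every model, including the power of $K$.

\begin{theorem}\label{thm:rate}
Let $\beta_1,\beta_2>0$, $\alpha_i=e^{2\beta_i\mu}$ and $x=x(\alpha_1,\alpha_2)$. There are $c,C>0$ such that, for every S-matrix and all sufficiently large $K$,
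\[
 \frac{c\,x^{-K/2}}{\sqrt K}\le\sup_{\|A\|\le1}\|e^{-\beta_1H}R_K(A)e^{-\beta_2H}\|
 \le\sup_{\|A\|\le1}\|\alpha_1^{-N/2}R_K(A)\alpha_2^{-N/2}\|\le\frac{C\,x^{-K/2}}{\sqrt K}.
\]
If $(\alpha_1-1)(\alpha_2-1)\ge4$, the expansion of every bounded operator thus converges in these weighted norms. Otherwise there are a bounded $A$ and vectors $\chi\in e^{-\beta_1H}\Hil$, $\psi\in e^{-\beta_2H}\Hil$ for which $\sum_k\ip{\chi}{A^{(k)}\psi}$ has unbounded partial sums.
\end{theorem}

\begin{proof}
The last two inequalities follow from $H\ge\mu N$ and Proposition~\ref{prop:remainder}. For the first we may assume $\alpha_1\le\alpha_2$, since $R_K(A)^*=R_K(A^*)$. With $y=1+x$, put
\[
 p_0=\frac1y,\qquad p_i=\frac{\kappa_iy}{\alpha_i}=1-\frac x{\alpha_i}\quad(i=1,2),\qquad
 L=\frac{K}{p_1^{-1}+p_2^{-1}-2p_0}.
\]
All three $p_i$ lie in $(0,1)$, and $p_1\le p_2$. Let
\[
 a=\lfloor L/p_1\rfloor,\qquad b=\lfloor L/p_2\rfloor,\qquad
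 l=\Big\lfloor\frac{a+b+1-K}2\Big\rfloor=p_0L+O(1).
\]
Then $a\ge b$. Take $\chi,\psi,B_j$ from Lemma~\ref{lem:test}, with $\delta$ so small that
\begin{equation}\label{eq:testnorm}
 \|e^{\beta_1H}\chi\|\,\|e^{\beta_2H}\psi\|\le2\alpha_1^{a/2}\alpha_2^{(b+1)/2}.
\end{equation}
For the contraction $A=\sum_{j=1}^b(-1)^jB_j$, formula \eqref{eq:phi} gives
\[
 \ip{\chi}{\Phi_r(A)\psi}=r^{a+b+1}\sum_{j=1}^b(1-r^{-2})^j\binom aj^{1/2}\binom bj^{1/2}.
\]
Summing the coefficients of degree at least $K$, and using $\sum_{i\le l}(-1)^i\binom ji=(-1)^l\binom{j-1}l$, we find
\begin{equation}\label{eq:lower}
 |\ip{\chi}{R_K(A)\psi}|=\sum_{j=1}^b\binom{j-1}l\binom aj^{1/2}\binom bj^{1/2}.
\end{equation}
In terms of the probabilities $\pi(n,k;p)=\binom nkp^k(1-p)^{n-k}$, the $j$-th summand equals
\[
 \alpha_1^{a/2}\alpha_2^{b/2}\,y^{-1}x^{\,l+1-(a+b)/2}\;\pi(j-1,l;p_0)\,\pi(a,j;p_1)^{1/2}\,\pi(b,j;p_2)^{1/2}.
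\]
The exponent of $x$ is $-K/2+O(1)$. For large $K$, all integers $j$ with $|j-L|\le\sqrt L$ occur in the sum. For these $j$, each of the three probabilities is at least $cK^{-1/2}$, by the de Moivre--Laplace local limit theorem. Hence \eqref{eq:lower} is at least $c'\alpha_1^{a/2}\alpha_2^{b/2}K^{-1/2}x^{-K/2}$. Dividing by \eqref{eq:testnorm} proves the first inequality.

If $(\alpha_1-1)(\alpha_2-1)<4$, then $x<1$, and the last assertion follows from the uniform boundedness principle.
\end{proof}

\subsection{Abel summation}

Outside $\Dc$, a bounded operator can still be recovered from its Abel means $\Phi_r(A)$. These also detect boundedness.

\begin{theorem}\label{thm:abel}
For $0\le r<1$, the map $\Phi_r$ restricts to a normal, unital, completely positive map on $\mathfrak B(\Hil)$. For bounded $A$, one has $\Phi_r(A)\psi\to A\psi$ as $r\uparrow1$, for every $\psi\in\Hil$. For every $A\in\Q$,
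\[
 \|A\|=\sup_{0\le r<1}\|\Phi_r(A)\|\in[0,\infty].
\]
\end{theorem}

\begin{proof}
By the binomial theorem, $V_r=\sum_j(1-r^2)^{j/2}(r^N\otimes1)Z_j$ extends to an isometry $\Hil\to\Hil\otimes\Hil$ for $0\le r\le1$. Equation \eqref{eq:phi} says that $\Phi_r(A)=V_r^*(A\otimes1)V_r$, which proves the first claim. We have $V_1\psi=\psi\otimes\Omega$, and $V_r\to V_1$ strongly, as one checks on each $\Hil_n$. Therefore
\[
 \Phi_r(A)\psi-A\psi=V_r^*(A\otimes1)(V_r-V_1)\psi+V_r^*(V_1-V_r)A\psi\to0 .
\]
Finally, $\|\Phi_r(A)\|\le\|A\|$, and $\Phi_r(A)\to A$ in all matrix elements on $\Hb$ for any $A\in\Q$.
\end{proof}

\section{Local observables}\label{sec:local}

We now show that the threshold is attained by individual local observables, in the setting of \cite{BC15}. Thus $\K=\C$, and $S$ extends to a bounded continuous function on the strip $0\le\operatorname{Im}\zeta\le\pi$, analytic in the interior, with $S(\theta+i\pi)=S(-\theta)$. We write $z(g)=\zd(\bar g)^*$ on vectors of finite particle number.

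Let $\omega$ be an analytic indicatrix in the sense of \cite[Def.~2.1]{BC15}. Examples are $\omega=0$ and $\omega(p)=\ell\log(1+p)$ with $\ell>0$; in all cases $\omega(p)=o(p)$. Let $\W=\{x_1>|x_0|\}$ be the right wedge and $\W'=-\W$. For a test function $f$ on $\R^2$, let $f^\pm(\theta)$ be the values of its Fourier transform at $\pm\mu(\cosh\theta,\sinh\theta)$, and put $\phi(f)=\zd(f^+)+z(f^-)$. The space $\mathcal D^\omega(\W')$ consists of the $f\in C_c^\infty(\W')$ for which $e^{\omega(\cosh\theta)}f^\pm$ are bounded and square integrable. It is dense in $C_c^\infty(\W')$ \cite[Sec.~2.2]{BC15}.

A form $A\in\Q^\omega$ is called \emph{$\omega$-local in $\W$} if $[A,\phi(f)]=0$ for all $f\in\mathcal D^\omega(\W')$, as a form on the finite particle number vectors in $\dom e^{\omega(H/\mu)}$. Up to a translation, this covers every bounded observable localized in a double cone or in a right wedge.

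\subsection{Support of the form factors}

Let $J$ be the antiunitary reflection, $(J\psi)_n(\tv)=\overline{\psi_n(\theta_n,\dots,\theta_1)}$. We use the following part of the characterization theorem for wedges \cite[Sec.~4]{BC15}. \emph{If $B\in\Q^\omega$ and $JB^*J$ is $\omega$-local in $\W$, then there are functions $G_k$, analytic in the tube $0<\operatorname{Im}\zeta_1<\dots<\operatorname{Im}\zeta_k<\pi$, such that, as distributions,}
\begin{equation}\label{eq:bv}
 f^{[B]}_{m,n}(\tv,\ev)=G_{m+n}(\tv+i\boldsymbol0,\ev+i\boldsymbol\pi-i\boldsymbol0).
\end{equation}

\begin{lemma}\label{lem:support}
Let $A\notin\C1$ be $\omega$-local in $\W$. If $S$ is constant, assume that $S=-1$ and that $A$ does not commute with $(-1)^N$. Then there is $m\ge1$ such that
\begin{enumerate}[(i)]
 \item the function $P_mA\Omega$ does not vanish almost everywhere on any nonempty open subset of $\R^m$;
 \item the values of $S(\theta_1)\cdots S(\theta_m)$ on $\R^m$ come arbitrarily close to $-1$.
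\end{enumerate}
\end{lemma}

\begin{proof}
Since $\phi(f)^*=\phi(\bar f)$, the form $A^*$ is also $\omega$-local in $\W$, so \eqref{eq:bv} applies to $B=JAJ$. As $B\notin\C1$, we have $G_m\ne0$ for some $m\ge1$. If $A$ does not commute with $(-1)^N$, we can take $m$ odd. By the edge-of-the-wedge theorem, the boundary value $f^{[B]}_{m,0}=\sqrt{m!}\,JP_mA\Omega$ cannot vanish on an open set. This gives (i), and also (ii) for $S=-1$.

For non-constant $S$, we show that the closure $\Sigma$ of $S(\R)$ is the whole unit circle, which implies (ii). The values of $S$ on both boundary lines of the strip lie in $\Sigma$. Applying the three lines theorem to polynomials in $S$, we see that $S$ maps the strip into the polynomial hull of $\Sigma$. A proper closed subset of the circle is its own polynomial hull, and $S$ would then be constant by the open mapping theorem.
\end{proof}

\subsection{Distant particles}

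For $g\in L^2(\R)$ let $g_t(\theta)=e^{it\mu\sinh\theta}g(\theta)$; this is $g$ translated to the left by the distance $t$. For $\chi,\psi$ of finite particle number, we have as $t\to\infty$
\begin{equation}\label{eq:RL}
 \|z(g_{\pm t})\psi\|\to0,\qquad\ip{\zd(g_t)\chi}{\zd(g_t)\psi}\to\|g\|^2\ip{\chi}{\psi}.
\end{equation}
The first limit holds because $g_{\pm t}\to0$ weakly and $g\mapsto z(g)\psi$ is a Hilbert--Schmidt map. In the second, the Zamolodchikov--Faddeev relations show that the difference of the two sides is
\[
 \iint\overline{g_t(\eta)}\,g_t(\theta)\,S(\theta-\eta)\,\ip{z(\theta)\chi}{z(\eta)\psi}\,d\theta\,d\eta ,
\]
which tends to zero by the Riemann--Lebesgue lemma.

For $X\in\Q$ and compactly supported $g$, define $L_g(X)\in\Q$ by
\[
 \ip{\chi}{L_g(X)\psi}=\lim_{t\to\infty}\ip{\zd(g_t)\chi}{X\zd(g_t)\psi},
\]
provided the limit exists for all $\chi,\psi\in\Hb$. We call $X$ \emph{transparent} if $L_g(X)=\|g\|^2X$ for all such $g$.

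\begin{lemma}\label{lem:transparent}
If $A$ is $\omega$-local in $\W$, then $A$ is transparent.
\end{lemma}

\begin{proof}
Fix $\chi,\psi\in\Hb$. First let $g=f^+$ with $f\in\mathcal D^\omega(\W')$, and let $f_t$ be the translate of $f$ by $(0,-t)$, $t\geq 0$. Then $f_t\in\mathcal D^\omega(\W')$ and $\phi(f_t)=\zd(g_t)+z((f^-)_{-t})$. The vectors $z((f^-)_{-t})\psi$ have uniformly bounded energy and tend to zero. Put $\xi=\sum_{n\le n_0}P_nA\psi\in\Hil$ with $n_0$ large. Locality and \eqref{eq:RL} give
\begin{align*}
 \ip{\zd(g_t)\chi}{A\zd(g_t)\psi}&=\ip{\zd(g_t)\chi}{A\phi(f_t)\psi}+o(1)\\
 &=\ip{\zd(g_t)\chi}{\phi(f_t)\xi}+o(1)\longrightarrow\|g\|^2\ip{\chi}{A\psi}.
\end{align*}
By subadditivity of $\omega$, the left side is continuous in $g\in L^2(e^{2\omega(\cosh\theta)}d\theta)$, uniformly in $t$; see \cite[Eq.~(2.18)]{BC13}. It remains to show that the $f^+$ are dense in this space, which is the usual Reeh--Schlieder argument. Let $h$ be orthogonal to all of them, and fix $f$ with $f^+\ne0$. Translating $f$, we see that the Fourier transform of the finite measure $\bar hf^+e^{2\omega(\cosh\theta)}d\theta$ on the positive mass shell vanishes on an open set. By analyticity in the forward tube, it vanishes identically. Since $f^+$ is entire, $h=0$.
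\end{proof}

The Abel means of a local observable need not be transparent, and we can compute the defect. For $\lambda\in\R$, let $\Gamma_\lambda$ be the unitary that multiplies $\psi_n$ by $\prod_{i=1}^nS(\lambda-\theta_i)$, and put
\[
 T_g(X)=\int|g(\lambda)|^2\,\Gamma_\lambda^*X\Gamma_\lambda\,d\lambda .
\]

\begin{proposition}\label{prop:spectator}
Let $A\in\Q$ be transparent, and let $g$ be a compactly supported unit vector. Then, for all $r\in\C$ and $n\ge1$,
\[
 L_g^{\,n}\big(\Phi_r(A)\big)=\Phi_r\Big(\big(r^2+(1-r^2)T_g\big)^nA\Big).
\]
\end{proposition}

\begin{proof}
Write $Z_1\psi$ as a function $\lambda\mapsto z'(\lambda)\psi$, where $z'(\lambda)\psi=\sqrt k\,\psi(\,\cdot\,,\lambda)$ for $\psi\in\Hil_k$. Then $\Lambda(X)=\int z'(\lambda)^*Xz'(\lambda)\,d\lambda$. For $\psi\in\Hil_k$,
\[
 (\zd(g)\psi)(\tv)=\frac1{\sqrt{k+1}}\sum_{j=1}^{k+1}\Big(\prod_{i<j}S(\theta_j-\theta_i)\Big)g(\theta_j)\,\psi(\theta_1,\dots,\widehat{\theta_j},\dots,\theta_{k+1}).
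\]
Separating the term $j=k+1$ gives the known relation (cf.~\cite{Lec08})
\begin{equation}\label{eq:zprime}
 z'(\lambda)\zd(g)\psi=\zd(g)z'(\lambda)\psi+g(\lambda)\Gamma_\lambda\psi .
\end{equation}
We also have
\begin{equation}\label{eq:gamma}
 z'(\lambda')\Gamma_\lambda=S(\lambda-\lambda')\Gamma_\lambda z'(\lambda'),\qquad
 \Gamma_\lambda\zd(h)=\zd\big(S(\lambda-\cdot)h\big)\Gamma_\lambda .
\end{equation}
The first of these relations shows that $T_g$ commutes with $\Lambda$. The second shows, by dominated convergence, that $T_g$ preserves transparency.

Suppose that $L_g(X)$ exists. We claim that
\begin{equation}\label{eq:LLambda}
 L_g(\Lambda X)=\Lambda L_g(X)+T_g(X).
\end{equation}
Insert \eqref{eq:zprime} on both sides of $X$ in $\ip{\zd(g_t)\chi}{\Lambda(X)\zd(g_t)\psi}$. This produces four terms. All vectors in them lie in a fixed $\Hil^{(e)}$, on which $X$ is bounded. The term with two factors $z'$ tends to $\ip{\chi}{\Lambda L_g(X)\psi}$ by dominated convergence. The term with two factors $\Gamma_\lambda$ equals $\ip{\chi}{T_g(X)\psi}$. One mixed term is
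\[
 \int\overline{g_t(\lambda)}\,\ip{\Gamma_\lambda\chi}{X\zd(g_t)z'(\lambda)\psi}\,d\lambda=\operatorname{tr}(Y_t\rho_t),\qquad
 \rho_t=\int\overline{g_t(\lambda)}\,|z'(\lambda)\psi\rangle\langle\Gamma_\lambda\chi|\,d\lambda ,
\]
where $Y_t$ is the compression of $X\zd(g_t)$ to $\Hil^{(e)}$. The $Y_t$ are uniformly bounded. The integrand of $\rho_t$ is Bochner integrable in trace norm, so $\|\rho_t\|_1\to0$ by the Riemann--Lebesgue lemma. The other mixed term is treated in the same way. This proves \eqref{eq:LLambda}.

By induction, $L_g(\Lambda^jX)=\Lambda^jL_g(X)+j\Lambda^{j-1}T_g(X)$. The exponential series is finite in each matrix element, uniformly in $t$, so
\[
 L_g(e^{y\Lambda}X)=e^{y\Lambda}\big(L_g(X)+yT_g(X)\big).
\]
Take $y=1-r^2$ and $X=r^NAr^N$. Then $L_g(X)=r^2X$ and $T_g(X)=r^NT_g(A)r^N$, and \eqref{eq:phi} gives the assertion for $n=1$. Since $(r^2+(1-r^2)T_g)A$ is again transparent, the argument can be iterated.
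\end{proof}

\subsection{The threshold}

Write $\|X\|_\beta=\|e^{-\beta H}Xe^{-\beta H}\|$ for $X\in\Q$.

\begin{theorem}\label{thm:local}
Let $A\notin\C1$ be $\omega$-local in a translate of $\W$, with $Ae^{-\omega(H/\mu)}$ bounded. Assume either that $S$ is not constant, or that $S=-1$ and $A$ does not commute with $(-1)^N$. Then, for every $\beta>0$,
\begin{equation}\label{eq:radius}
 \limsup_{k\to\infty}\|A^{(k)}\|_\beta^{1/k}=\Big(\frac2{e^{2\beta\mu}-1}\Big)^{1/2}.
\end{equation}
The expansion of $A$ converges in the norm $\|\cdot\|_\beta$ if $\beta\mu>\frac12\log3$, and for bounded $A$ also if $\beta\mu=\frac12\log3$. If $\beta\mu<\frac12\log3$, there is $\psi\in e^{-\beta H}\Hil$ for which the terms $\ip{\psi}{A^{(k)}\psi}$ are unbounded.
\end{theorem}

\begin{proof}
Take $E=(1,e^{\omega(H/\mu)})$. If $1<\alpha<e^{2\beta\mu}$, the operators $\alpha^{N/2}E_ie^{-\beta H}$ are bounded, because $\omega(p)=o(p)$. Proposition~\ref{prop:remainder} with $\alpha_1=\alpha_2=\alpha$ then gives
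\[
 \|R_K(A)\|_\beta\le CK^{-1/2}\Big(\frac2{\alpha-1}\Big)^{K/2}.
\]
For bounded $A$ we may take $E=(1,1)$ and $\alpha=e^{2\beta\mu}$. This proves ``$\le$'' in \eqref{eq:radius} and the statements on convergence.

For the reverse inequality we may assume that $A$ is $\omega$-local in $\W$ itself, since translations commute with $\Lambda$ and preserve $\|\cdot\|_\beta$. Let $\varrho>0$ be such that $\varrho\limsup_k\|A^{(k)}\|_\beta^{1/k}<1$, and put $r=i\varrho$. Then $\|\Phi_r(A)\|_\beta<\infty$. We must show that $1+2\varrho^2\le e^{2\beta\mu}$.

Let $g$ be a compactly supported unit vector and $\tilde g=e^{\beta\mu\cosh(\cdot)}g$. From $e^{\beta H}\zd(g_t)=\zd(\tilde g_t)e^{\beta H}$ and \eqref{eq:RL}, we get $\|L_g(X)\|_\beta\le\|\tilde g\|^2\|X\|_\beta$ whenever $L_g(X)$ exists. By Lemma~\ref{lem:transparent} and Proposition~\ref{prop:spectator},
\begin{equation}\label{eq:iterate}
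 \big\|\Phi_r\big((r^2+(1-r^2)T_g)^nA\big)\big\|_\beta\le\|\tilde g\|^{2n}\,\|\Phi_r(A)\|_\beta\qquad(n\ge1).
\end{equation}
Choose $m$ as in Lemma~\ref{lem:support}, and consider matrix elements between $\Hil_m$ and $\Omega$. On these, $\Phi_r$ acts as the factor $r^m$, and $T_g$ acts as multiplication by the continuous function
\[
 s_g(\tv)=\int|g(\lambda)|^2\prod_{i=1}^mS(\theta_i-\lambda)\,d\lambda .
\]
Hence \eqref{eq:iterate} implies
\[
 \big\|\big(r^2+(1-r^2)s_g\big)^n\,e^{-\beta H}P_mA\Omega\big\|\le\varrho^{-m}\,\|\Phi_r(A)\|_\beta\,\|\tilde g\|^{2n}\qquad(n\geq1).
\]
Letting $n\to\infty$, we find $|r^2+(1-r^2)s_g|\le\|\tilde g\|^2$ almost everywhere on the set where $P_mA\Omega\ne0$. By Lemma~\ref{lem:support}(i) and continuity, this inequality holds on all of $\R^m$. Now shrink the support of $g$ to the point $0$. We obtain
\[
 \big|-\varrho^2+(1+\varrho^2)\,S(\theta_1)\cdots S(\theta_m)\big|\le e^{2\beta\mu}\qquad(\tv\in\R^m).
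\]
Lemma~\ref{lem:support}(ii) gives $1+2\varrho^2\le e^{2\beta\mu}$, which completes the proof of \eqref{eq:radius}.

If $\beta\mu<\frac12\log3$, the norms $\|A^{(k)}\|_\beta$ are therefore unbounded. The last assertion follows from the uniform boundedness principle and polarization.
\end{proof}

The exceptions in the theorem are needed. For $S=1$, the smeared free field is local and has a finite expansion. The same is true of certain even observables for $S=-1$ \cite[Sec.~4]{BC19}. Nor can the right wedge be replaced by the left one, in which $\phi(f)$ is localized. On the other hand, the theorem is not vacuous for any non-constant $S$, since the algebra of the right wedge is always nontrivial.

\section{Conclusions and outlook}\label{sec:outlook}

The expansion \eqref{eq:intro} holds for every factorizing S-matrix, and $\Dc$ is the largest space of vectors on which it converges for all bounded operators. The worst-case remainder on energy-damped states has the same order in all models. For non-constant scalar scattering functions, every nontrivial bounded local observable attains the threshold $\beta\mu=\frac12\log3$. Termwise use of the expansion below this threshold therefore requires a summation method, such as that of Theorem~\ref{thm:abel}.

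Three questions remain. First, we have proved Theorem~\ref{thm:local} only for scalar models. In the matrix-valued case $\Gamma_\lambda$ becomes a monodromy matrix, and the answer should depend on its spectral properties. Second, for observables in a fixed double cone we have not determined the region of convergence when $\beta_1\ne\beta_2$; it may be larger than the region in Theorem~\ref{thm:rate}. Third, for $m>n$ and a given interacting model, Proposition~\ref{prop:constants} places the best coefficient bound between $c_{m,n-1}$ and $c_{mn}$, but does not give its value.

\end{document}
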